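# Enough Cake for Every Party: Geometric Targets Beyond Two-Party Redistricting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benadè, Procaccia and Tucker-Foltz proved that, in their state-cutting model of redistricting, two parties with conflicting beliefs about the voters can both be given their *geometric target*: the midpoint of their worst and best seat counts, rounded down. We extend this theorem to any number of parties, arbitrary entitlements, and any convex winning rule, including plurality. If party $i$ has entitlement $w_i$ and can win between $a_i$ and $b_i$ seats, then a single map gives every party at least $\lfloor w_ib_i+(1-w_i)a_i\rfloor$ seats by its own count. This guarantee is tight. It also holds for contiguous districts in the plane, provided that a tie does not count as a win.

We then consider the stronger demand that each party receive, up to rounding down, the seats it would expect if a randomly selected party drew the map. This can be met when beliefs agree. When they differ it fails already for two parties, and the worst-case shortfall with $n$ parties is $2^{\Theta(n)}$ seats.

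## 1 Introduction

Whoever draws the electoral districts has considerable influence over who wins them. One way to limit this influence is to require that each party do reasonably well relative to its own worst and best maps. The *geometric target* of Landau and Su [10] asks for the midpoint of these extremes. Benadè, Procaccia and Tucker-Foltz [3] introduced the *state-cutting model* and proved that two parties can always meet their rounded targets simultaneously, even if each uses its own data.

Many district-based elections have more than two serious contenders, and seats go to the candidate with the most votes. The authors of [3] leave this setting open, including the question of what the target should be. They also ask whether their theorem has a two-dimensional counterpart with geometric constraints.

**Our approach.** The two-party target is motivated by a coin flip for the right to draw the map. With $n$ parties, we replace the coin flip by a *random dictatorship* that selects party $i$ with probability $w_i$, its *entitlement*. Party $i$ obtains its best seat count $b_i$ when selected, and at least its worst seat count $a_i$ otherwise. We therefore define its target to be
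$$\lfloor w_ib_i+(1-w_i)a_i\rfloor,$$
and call a map that meets every target a *GT partition*. For two parties with equal entitlements, this is the definition in [3]. We ask:

> *Do GT partitions exist for every number of parties? If so, can the parties be promised anything more?*

**Our results.** Section 2 sets up the model. In Section 3 we prove our main result (Theorem 3): GT partitions exist for all $n$, all entitlements, all beliefs and all convex winning rules. The main theorem of [3] is the case $n=2$, $w_1=w_2=\frac12$.

In Section 4 we show that the guarantee is tight. Suppose that there are at least $\sum_i(b_i-a_i)$ districts. Then gains of $t_i$ seats over the worst outcomes can be guaranteed if and only if $\sum_i t_i/(b_i-a_i)\le1$ (Theorem 8). We also show that the target cannot be raised to the actual expectation under random dictatorship, even for two parties (Theorem 9).

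In Section 5 we prove the existence theorem for contiguous polygonal districts in the plane, with ties counted as losses (Theorem 10). An example shows that it fails there if the mapmaker may award ties.

**Related work.** The closest work is [3], whose arXiv version we cite throughout. Its Theorem 1 treats two parties with common beliefs, and its Theorem 2 treats two parties with arbitrary beliefs by a cut-and-choose argument. We know of no extension to more parties. Earlier fair-division protocols for redistricting [9, 10, 11] are also designed for two parties. Random dictatorship as a source of worst-case guarantees is studied in voting by Bogomolnaia, Holzman and Moulin [4].

Several of our tools are borrowed. Treating a district as a mixture of voters is standard in the economics of gerrymandering; see Kolotilin and Wolitzky [8]. Turning mixtures into sets goes back to Lyapunov and to Dvoretzky, Wald and Wolfowitz [5], and we use the interval version of Stromquist and Woodall [13]. Sorting fractional items and cutting them into unit slots is a rounding device of Shmoys and Tardos [12]. Our contribution is an ordering that protects all parties at once. Thin corridors have been used in the plane for fair division by Hill [7], and Advani and Asudeh [1] split finite point sets using Jordan curves.

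## 2 The State-Cutting Model with Many Parties

We rescale the model of [3] so that districts have length one. The *state* is $[0,m]$ with Lebesgue measure $\mu$, where $m$ is the number of seats. A *district* is a finite union of closed intervals of total length 1.

The parties are $N=\{1,\dots,n\}$, with $n\ge2$. Let $\Delta\subseteq\mathbb R^n$ be the probability simplex. The beliefs of party $i$ are a measurable function $f_i=(f_i^1,\dots,f_i^n):[0,m]\to\Delta$. Its forecast of the vote shares in a district $D$ is
$$v_i(D)=\int_D f_i\,d\mu .$$

An *$m$-partition* $(P,T)$ consists of $m$ districts that cover the state and overlap only at endpoints, together with a tie-breaking order $T(D)$ of the parties for each district $D$. Whether party $i$ *wins* $D$ is always judged by its own forecast.

- Under **plurality**, $i$ wins if $v_i^i(D)\ge v_i^j(D)$ for all $j$, and $i$ precedes every party with which it is tied.
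- Under **absolute majority**, $i$ wins if $v_i^i(D)>\frac12$, or if $v_i^i(D)=\frac12$ and $i$ is ranked first.

For $n=2$, both rules are the rule of [3]. More generally, a winning rule is **convex** if for each $i$ there are convex sets $S_i\subseteq W_i\subseteq\Delta$ such that:

1. if $v_i(D)\in S_i$, then $i$ wins;
2. if $v_i(D)\notin W_i$, then $i$ loses;
3. if $v_i(D)\in W_i\setminus S_i$, then $i$ wins when ranked first and loses when ranked last.

Plurality and absolute majority are convex: take strict inequalities for $S_i$ and weak ones for $W_i$.

Let $u_i(P,T)$ be the number of districts that $i$ wins. Let $a_i$ and $b_i$ be its minimum and maximum over all $m$-partitions, and put $d_i=b_i-a_i$. Given entitlements $w_i\ge0$ with sum 1, write $t_i=\lfloor w_id_i\rfloor$. A **GT partition** is an $m$-partition with
$$u_i(P,T)\ \ge\ \lfloor w_ib_i+(1-w_i)a_i\rfloor=a_i+t_i\qquad\text{for all }i\in N.$$

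We specify examples by *margin functions* $g_i:[0,m]\to[-1,1]$. This means that party $i$ expects a share $(1+g_i)/2$ and expects one fixed rival to take the rest. Under either rule above, $i$ wins $D$ if the margin $\int_Dg_i$ is positive and loses if it is negative. At margin zero, it wins when ranked first and loses when ranked last.

For example, let $n=2$ and $m=6$, and divide the state into three intervals:

| | $A$ | $B$ | $C$ |
|---|---|---|---|
| length | 2 | 1 | 3 |
| $10g_1$ | $3$ | $-5$ | $-2$ |
| $10g_2$ | $-1$ | $2$ | $-10$ |

Both statewide margins are negative, so six identical districts show that $a_1=a_2=0$. Up to null sets, $A\cup C$ is the only set of length 5 with nonnegative margin for party 1. Likewise, $A\cup B$ is the only such set of length 3 for party 2, and no longer set qualifies. Slicing these sets proportionally gives $b_1=5$ and $b_2=3$. With equal entitlements, the targets are 2 and 1. We return to this instance in Section 4.

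## 3 Existence of GT Partitions

We work with fractional districts. A **blend** is a nonnegative step function $\psi$ on the state with $\int\psi\,d\mu=1$, and we write $v_i(\psi)=\int\psi f_i\,d\mu$. A **blueprint** is a list of $m$ blends whose sum is 1 almost everywhere. The following lemma, proved in Appendix A, says that every blueprint can be *realized*.

**Lemma 1.** *For every blueprint $\psi_1,\dots,\psi_m$, the state can be partitioned into districts $D_1,\dots,D_m$ with $v_i(D_k)=v_i(\psi_k)$ for all $i$ and $k$.*

As a warm-up, we round an arbitrary lottery over maps. The result yields GT partitions when beliefs agree, and so generalizes Theorem 1 of [3].

**Theorem 2.** *Under plurality or absolute majority, consider a lottery over finitely many $m$-partitions in which party $i$ expects $x_i$ seats. Some $m$-partition satisfies $u_i>x_i-2^{n-1}$ for all $i$. If $f_1=\dots=f_n$, some $m$-partition satisfies $u_i\ge\lfloor x_i\rfloor$ for all $i$.*

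*Proof.* The *type* of a district is the set of parties that win it. For $J\subseteq N$, let $y_J$ be the expected number of districts of type $J$. When $y_J>0$, let $\psi_J(p)$ be the probability that the point $p$ lies in such a district, divided by $y_J$. Then $\psi_J$ is a blend and $\sum_Jy_J\psi_J=1$.

Take $\lfloor y_J\rfloor$ copies of each $\psi_J$. If $r=m-\sum_J\lfloor y_J\rfloor$ is positive, add $r$ copies of $\frac1r\sum_J(y_J-\lfloor y_J\rfloor)\psi_J$. Realize this blueprint. In each copy of $\psi_J$, use the tie-breaking order of some district of type $J$ that occurs with positive probability.

Every $i\in J$ wins these copies. Indeed, each weak inequality required for a win holds in all the districts being averaged. If it is tight for the average, it is tight in all of them, and the chosen order then resolves the tie for $i$. Hence
$$u_i\ge\sum_{J\ni i}\lfloor y_J\rfloor>x_i-2^{n-1}.$$
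Under common beliefs a district has at most one winner, so $x_i=y_{\{i\}}$ and $u_i\ge\lfloor x_i\rfloor$. ∎

We will see that an exponential loss is unavoidable in Theorem 2. The geometric target, in contrast, can always be met exactly.

**Theorem 3.** *For any number of parties, any beliefs, any entitlements and any convex winning rule, a GT partition exists.*

We first outline the proof. A party that would securely win a perfectly representative district is a *favorite*; the other parties are *underdogs*. Each underdog receives a scaled-down copy of its best map, which supplies the seats it needs. The rest of that copy usually amounts to a fractional number of districts, so the leftovers of different underdogs have to be merged.

The danger is that merging hurts the favorites. Under plurality a party can lose to different rivals in different places, so its losing districts do not form a convex set. Moreover, rounding each underdog's leftover separately could cost a seat per underdog.

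We instead arrange all leftovers along a tape and cut it at the integers. The order is chosen so that the favorite with the largest entitlement suffers only one rounding error. Every other favorite holds at most half of the favorites' total entitlement, and this slack will cover its errors.

Formally, call a blend $\psi$ **safe** for $i$ if $v_i(\psi)\in S_i$. Convex combinations of safe blends are safe. Let $\psi_0\equiv1/m$ be the uniform blend. Party $i$ is a **favorite** if $\psi_0$ is safe for $i$, and an **underdog** otherwise.

**Lemma 4.**

1. *If $i$ is a favorite, then $b_i=m$, and every blueprint contains at most $d_i$ blends that are unsafe for $i$.*
2. *If $j$ is an underdog, then $a_j=0$. If also $b_j\ge1$, there is a step function $\chi_j$ with values in $[0,1]$ such that $\int\chi_j\,d\mu=b_j$ and $v_j(\chi_j/b_j)\in W_j$.*

*Proof.* Realize $m$ copies of $\psi_0$. A favorite wins all of them, and an underdog that is always ranked last wins none.

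Now realize any blueprint, ranking a favorite $i$ last everywhere. It loses exactly the unsafe blends, so there are at most $m-a_i=d_i$ of them.

Finally, let $\chi_j$ be the indicator of the districts that $j$ wins in a best partition. Their forecasts lie in $W_j$, and so does their average. ∎

Let $U$ be the set of underdogs with $t_j\ge1$. For $j\in U$, put $\lambda_j=t_j/b_j\le w_j$, and let
$$\sigma=1-\sum_{j\in U}\lambda_j .$$
Then $\sigma$ is at least the total entitlement of the favorites. Each $j\in U$ has two **basic blends**:
$$\phi_j=\frac{\chi_j}{b_j},\ \text{ of \textit{size} }b_j,\qquad\qquad \bar\phi_j=\frac{1-\chi_j}{m-b_j},\ \text{ of \textit{size} }m-b_j.$$
We omit $\bar\phi_j$ if $b_j=m$. A basic blend of size $s$ is at most $1/s$ everywhere.

**Lemma 5.** *Let $i$ be a favorite and $j\in U$. The sizes of those basic blends of $j$ that are unsafe for $i$ sum to at most $d_i$.*

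*Proof.* Apply Lemma 4 to the blueprint consisting of $b_j$ copies of $\phi_j$ and $m-b_j$ copies of $\bar\phi_j$. ∎

Define the **weight** of a basic blend of $j$ to be $\lambda_j$ times its size. In particular, $\phi_j$ has weight $t_j$. The weights are the coefficients in the identity
$$1=\sum_{j\in U}t_j\phi_j+\sum_{j\in U}\lambda_j(m-b_j)\bar\phi_j+\sigma m\,\psi_0. \tag{1}$$
Integrating (1) shows that the coefficients of the $\bar\phi_j$ and of $\psi_0$ sum to the integer $R=m-\sum_{j\in U}t_j$.

Let $h$ be a favorite of largest entitlement. Divide a **tape** $[0,R]$ into labeled segments, in the following order:

1. a segment of length $\sigma m$, labeled $\psi_0$;
2. one segment for each $\bar\phi_j$ that is safe for $h$, in nonincreasing order of size;
3. one segment for each $\bar\phi_j$ that is unsafe for $h$, in nondecreasing order of size.

The segment labeled $\bar\phi_j$ has length equal to the weight of $\bar\phi_j$. If there are no favorites, order these segments arbitrarily.

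Each *cell* $[k-1,k]$ of the tape defines a blend: the convex combination of the labels, with coefficients equal to the lengths they occupy in the cell. Let $\mathcal B$ consist of these $R$ cell blends together with $t_j$ **reserved** copies of $\phi_j$ for each $j\in U$. By (1), $\mathcal B$ is a blueprint.

For a favorite $i$, let $L_i$ be the number of blends in $\mathcal B$ that are unsafe for $i$. The next two lemmas bound $L_i$. In their proofs, "overlap" means overlap in positive length.

**Lemma 6.** $L_h\le d_h-t_h$.

*Proof.* A cell can be unsafe for $h$ only if it overlaps part 3 of the tape. This part ends at the integer $R$, so if its length is $E$, it overlaps $\lceil E\rceil<E+1$ cells. Adding the unsafe reserved blends, we see that $L_h-1$ is less than the total weight of the basic blends that are unsafe for $h$. By Lemma 5 and $\sigma d_h\ge w_hd_h\ge t_h$,
$$L_h<1+\sum_{j\in U}\lambda_jd_h=1+(1-\sigma)d_h\le1+d_h-t_h.$$
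The claim follows by integrality. ∎

**Lemma 7.** *For every favorite $i\ne h$, we have $L_i\le d_i-t_i$.*

*Proof.* If $t_i=0$, this is Lemma 4, so assume $t_i\ge1$. Since $\sigma\ge w_h+w_i\ge2w_i$,
$$\sigma d_i\ge2t_i. \tag{2}$$
Let $\kappa$ be the largest size of a basic blend that is unsafe for $i$, with $\kappa=0$ if there is none. Lemma 5 gives $\kappa\le d_i$.

*Case 1: $\kappa\ge m/2$.* Let $\phi$ be an unsafe basic blend of size $\kappa$. Then $\phi\le1/\kappa\le2\psi_0$, so $2\psi_0-\phi$ is a blend. By (2) we have $\sigma m\ge2t_i$. The first $2t_i$ cell blends therefore equal $\psi_0$ and are safe for $i$.

Replace them by $t_i$ copies of $\phi$ and $t_i$ copies of $2\psi_0-\phi$. The result is a blueprint with at least $L_i+t_i$ unsafe blends. Lemma 4 gives $L_i+t_i\le d_i$.

*Case 2: $\kappa<m/2$.* Call a basic blend *small* if its size is at most $\kappa$. All other basic blends are safe for $i$. The sizes of $\phi_j$ and $\bar\phi_j$ sum to $m$, so at most one of them is small. By (2), the total weight of the small blends is therefore at most
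$$\sum_{j\in U}\lambda_j\kappa\le(1-\sigma)d_i\le d_i-2t_i .$$

Along parts 2 and 3 of the tape, sizes first decrease and then increase. Hence the segments with small labels form a single interval, say of length $E$. This interval overlaps fewer than $E+2$ cells. Every other cell is a convex combination of safe blends, and so is safe.

Adding the reserved copies of the small $\phi_j$, we obtain
$$L_i<d_i-2t_i+2\le d_i-t_i+1.$$
The claim follows by integrality. ∎

*Proof of Theorem 3.* Realize $\mathcal B$ by Lemma 1. Rank each $j\in U$ first in its reserved districts, and choose the remaining orders arbitrarily.

Each $j\in U$ wins its $t_j=a_j+t_j$ reserved districts, because $v_j(\phi_j)\in W_j$. Every other underdog has target 0. By Lemmas 6 and 7, each favorite $i$ wins at least
$$m-L_i\ge m-d_i+t_i=a_i+t_i$$
districts. ∎

## 4 Optimality of the Geometric Target

Theorem 3 shows that integer gains $t_i\ge0$ over the worst outcomes are attainable whenever $\sum_it_i/d_i\le1$: choose entitlements $w_i\ge t_i/d_i$. The next theorem gives the converse.

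**Theorem 8.** *Let $d_1,\dots,d_n$ be positive integers and let $m\ge\sum_id_i$. Under plurality or absolute majority, there is an instance with $a_i=0$ and $b_i=d_i$ for all $i$ in which every $m$-partition satisfies $\sum_iu_i/d_i\le1$.*

*Proof.* Let $\varepsilon=1/5$. Choose nonoverlapping intervals $G,M_1,\dots,M_n$ with $\mu(G)=\varepsilon$ and $\mu(M_i)=d_i-\varepsilon$. Put $\eta_i=\varepsilon/(d_i-\varepsilon)<1$. Let $g_i$ equal $1$ on $G$, $-\eta_i$ on $M_i$, and $-1$ elsewhere.

The statewide margin of $i$ is negative, so $a_i=0$. Slicing $G\cup M_i$ proportionally gives $d_i$ districts of margin zero, so $b_i\ge d_i$.

Suppose that $i$ wins a district containing length $\gamma$ of $G$ and length $\zeta$ outside $G\cup M_i$. Its margin is nonnegative, so $\gamma\ge\eta_i(1-\gamma)$ and $\gamma\ge\zeta$. The first inequality gives $\gamma\ge\varepsilon/d_i$. The second shows that at least $1-2\varepsilon>\frac12$ of the district lies in $M_i$, so no other party wins it.

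Summing the lengths taken from $G$ gives $\sum_iu_i\varepsilon/d_i\le\varepsilon$. This also shows that $b_i=d_i$. ∎

In particular, if every $w_id_i$ is an integer, then no party's target in this instance can be raised by even one seat. Taking all $d_i=2$ shows that the midpoint of $a_i$ and $b_i$ cannot be guaranteed when $n\ge3$.

Our target assumes that a rival's map is as bad as possible for party $i$. It is tempting to ask instead for the actual expectation under random dictatorship, rounded down. Theorem 2 delivers this under common beliefs, but it is impossible in general.

**Theorem 9.** *The following hold under plurality and under absolute majority.*

1. *In the example of Section 2, a fair coin flip between any best partition for party 1 and any best partition for party 2 gives the parties at least 4 and 2 expected seats, respectively. No partition has both $u_1\ge4$ and $u_2\ge2$.*
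2. *For every integer $q\ge1$, there is an instance with $n=512q$ parties and a choice of best partition for each party with the following property. If $x_i$ is the expected seat count of $i$ under the uniform lottery over these partitions, then every partition has $u_i\le x_i-2^q/1024$ for some $i$.*

Thus the two-party bound $u_i\ge\lfloor x_i\rfloor-1$ from Theorem 2 is optimal. For $n$ parties the worst-case shortfall is $2^{\Theta(n)}$; other values of $n$ are covered by adding parties of entitlement zero. We prove the first part here and the second in Appendix B.

*Proof of part 1.* Describe a district by the lengths $(\alpha,\beta,\gamma)$ that it takes from $A$, $B$ and $C$.

In any best partition for party 1, its five districts cover $A\cup C$. The sixth district is $B$, which party 2 wins. In any best partition for party 2, its three districts cover $A\cup B$ and each has margin zero for party 2. Each is therefore $(\frac23,\frac13,0)$, which has positive margin for party 1. The expected seat counts are thus at least $(5+3)/2=4$ and $(1+3)/2=2$.

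Substituting $\gamma=1-\alpha-\beta$ into the margins gives
$$\text{1 wins}\ \Rightarrow\ 5\alpha\ge2+3\beta,\qquad\qquad\text{2 wins}\ \Rightarrow\ 9\alpha+12\beta\ge10.$$
So a district won by party 1 has $\alpha\ge2/5$. A district won by both has $20\alpha\ge8+12\beta\ge18-9\alpha$, and hence $\alpha\ge18/29>3/5$.

Suppose that $u_1\ge4$ and $u_2\ge2$, and fix two districts won by party 2. Together they contain at most length 1 of $B$, so they contain at least $(20-12)/9=8/9$ of $A$.

If party 1 wins at least three of the other four districts, then $\mu(A)\ge8/9+6/5>2$. Otherwise it wins both fixed districts and two others, so $\mu(A)>6/5+4/5=2$. Both cases contradict $\mu(A)=2$. ∎

## 5 GT Partitions in the Plane

We now impose contiguity. A *polygon* is a bounded, connected, open subset of the plane whose boundary consists of finitely many segments. Holes are allowed.

The state is a polygon $Q$ carrying an absolutely continuous population measure $\mu$ with $\mu(Q)=m$. Beliefs are measurable functions $f_i:Q\to\Delta$. A *contiguous partition* consists of $m$ disjoint polygons in $Q$, each of population 1, that cover $Q$ up to zero area. In this section, $a_i$ and $b_i$ are taken over contiguous partitions only.

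Call a convex rule **strict** if each $S_i=W_i$ is relatively open in $\Delta$. Examples are plurality and absolute majority with ties counted as losses.

**Theorem 10.** *For any number of parties, any beliefs, any entitlements and any strict convex rule, a contiguous GT partition exists.*

The theorem fails if ties can be awarded. Take a uniformly populated square with $m=3$ and two equally entitled parties. Give party 1 margin $0$ on the top and bottom thirds, and margin $-1$ between them. Give party 2 the same margins on the left, right and middle vertical thirds. Each party can win a connected district only if it is one of that party's two outer thirds. So $a_i=0$, $b_i=2$, and both targets are 1. But a horizontal third and a vertical third always overlap.

For the proof, we allow blends to be bounded measurable functions. Call a blueprint **positive** if all its blends are bounded below by a positive constant. The following replacement for Lemma 1 is proved in Appendix C.

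**Lemma 11.** *For every positive blueprint $\psi_1,\dots,\psi_m$, there is a contiguous partition $D_1,\dots,D_m$ with $v_i(D_k)=v_i(\psi_k)$ for all $i$ and $k$.*

*Proof of Theorem 10.* The uniform blueprint is positive. Hence the proof of Lemma 4 applies, with its bound on unsafe blends restricted to positive blueprints.

For $j\in U$, let $X_j$ be the union of the districts that $j$ wins in a best contiguous partition. The blend $\mathbf 1_{X_j}/b_j$ is safe for $j$ and $\psi_0$ is not, so $b_j<m$. In place of the indicator of $X_j$, use
$$\chi_j=(1-\varepsilon)\mathbf 1_{X_j}+\varepsilon b_j/m .$$
This function has integral $b_j$. Since $S_j$ is open, we can fix $\varepsilon\in(0,1)$ so small that $\chi_j/b_j$ is safe for $j$, for every $j\in U$.

Now $\varepsilon/m\le\chi_j\le1-\varepsilon/m$. Every basic blend is therefore bounded away from zero, and one of size $s$ is at most $(1-\varepsilon/m)/s$.

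The rest of Section 3 uses three kinds of blueprint: those in Lemma 5, the blueprint $\mathcal B$, and the modification of $\mathcal B$ in Case 1 of Lemma 7. The first two are positive. So is the third, because there $2\psi_0-\phi\ge2\varepsilon/m^2$. The proof of Theorem 3 thus applies with Lemma 11 in place of Lemma 1. ∎

## 6 Discussion

The construction needs little information beyond what is required to realize the final blueprint. Each party says whether it is a favorite, each underdog supplies a best map, and one favorite classifies at most $n-1$ blends as safe or unsafe. The favorites' worst maps are never computed.

The proof also never uses the fact that the coordinates of $f_i$ are vote shares. Any bounded vector-valued density will do. A "party" may therefore be any group whose desired districts form a convex set, such as a group seeking competitive districts.

Several questions remain. Theorem 8 assumes $m\ge\sum_id_i$, and we have not characterized the attainable gains for smaller $m$. The exponents in Theorems 2 and 9 differ by a constant factor. Finally, the districts of Theorem 10 are contiguous but can be far from compact, and it would be valuable to know which compactness requirements are compatible with the target.

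## A Proof of Lemma 1

Stromquist and Woodall [13] proved the following. Given finitely many nonatomic probability measures on an interval and any $\theta\in[0,1]$, some finite union of intervals has measure $\theta$ under each of them. (For rational $\theta$, see also [2].) By concatenation, the same holds on any finite union of intervals.

Divide the state into finitely many intervals on which every $\psi_k$ is constant. Fix one such interval $I$, and let $\theta_1,\dots,\theta_m$ be the constants; they sum to 1. Apply the result repeatedly to $\mu$ and to the measures with densities $f_i^j$, normalizing them and ignoring those that vanish on $I$. This cuts $I$ into finite unions of intervals $I_1,\dots,I_m$, where $I_k$ has a fraction $\theta_k$ of $I$ under every one of these measures.

Let $D_k$ be the closure of the union of the pieces $I_k$ over all $I$. Then $\mu(D_k)=\int\psi_k\,d\mu=1$ and $v_i(D_k)=v_i(\psi_k)$. ∎

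## B Proof of Theorem 9, Part 2

Let $m=2^q$. Choose words $c_1,\dots,c_m\in\{1,\dots,256\}^q$ such that any two agree in at most $q/4$ positions. The greedy argument of Gilbert [6] provides them: there are $2^{8q}$ words, and each choice excludes at most $2^q\cdot256^{3q/4}=2^{7q}$.

Divide the state into $m^2$ intervals of length $1/m$, indexed as the entries of an $m\times m$ array. Every row and every column then has length 1.

For each position $s$ and letter $\ell$, create a *row party*. It *likes* row $r$ if $c_r(s)=\ell$. Its margin function is $\varepsilon=1/(4m^2)$ on the rows it likes and $-1$ elsewhere. Create $256q$ *column parties* in the same way.

The partition into rows is best for every row party. Indeed, if the party likes $k<m$ rows, then any $k+1$ districts have total margin at most $\varepsilon k-1<0$. Similarly, the partition into columns is best for every column party. Each row is liked by $q$ row parties, so under the uniform lottery the row parties expect at least $mq/2$ seats in total. The same holds for the column parties.

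Now fix any partition. Call a district a *near-row* if more than $1-1/(2m)$ of it lies in one row, and define *near-columns* likewise. A near-row covers more than half of every entry in its row. It therefore overlaps every near-column in positive measure. A single district cannot be both, since it would have more than $1-1/m\ge1/m$ of its length in one entry. By symmetry, we may thus assume that there is no near-row.

Consider any district. Some row contains at least $1/m$ of it. At least $1/(2m)$ of it lies outside that row, so a second row contains at least $1/(2m^2)$. A row party that does not like both of these rows has margin at most $\varepsilon-1/(2m^2)<0$. Hence at most $q/4$ row parties win the district.

The row parties therefore win at most $mq/4$ seats in total, which is at least $mq/4$ below their total expectation. There are $256q$ of them, so one falls short by at least $m/1024$. ∎

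## C Proof of Lemma 11

All integrals in this appendix are with respect to area. We use the standard fact that removing finitely many disjoint closed simple polygons from a connected open planar set containing them leaves it connected.

**Claim.** *Let $Q$ be a polygon, let $F:Q\to\mathbb R^d$ be integrable, and let $\psi:Q\to[\delta,1-\delta]$ be measurable, where $\delta>0$. There is a simple polygon $D$ with $\overline D\subseteq Q$ and $\int_DF=\int_Q\psi F$.*

*Proof.* The case $F=0$ is trivial. Otherwise, by passing to a basis, assume that the coordinates of $F$ are linearly independent in $L^1(Q)$. The map $\eta\mapsto\int_Q\eta F$ from bounded measurable functions to $\mathbb R^d$ is then onto. Indeed, if $c$ is orthogonal to its image, taking $\eta=\operatorname{sign}(c\cdot F)$ gives $c=0$. Choose $\eta_1,\dots,\eta_d$ that map to the standard basis.

Put $y=\int_Q\psi F$ and $\psi_z=\psi+\sum_rz_r\eta_r$, so that $\int_Q\psi_zF=y+z$. Choose a closed ball $Z$ about the origin, of radius $\rho>0$, such that $\delta/2\le\psi_z\le1-\delta/2$ for all $z\in Z$.

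Choose a nonempty finite family of squares $C$ from a fine grid, with closures in $Q$, and a function $\tilde F$ that is constant on each square and zero elsewhere, such that $\int_Q|F-\tilde F|\le\rho/3$. Inside each $C$, take the concentric closed square $C'$ with a fraction $1-\delta/4$ of its area.

Join the squares $C'$ into one closed simple polygon by thin polygonal corridors in $Q$ that touch the squares only along their bottom sides. This can be done one corridor at a time. The complement of the current components in $Q$ is connected, so free portions of bottom sides in two different components can be joined by a simple polygonal path, which we then thicken. Make the corridors so thin that their union $K$ satisfies $\int_K|F|\le\rho/3$.

For $z\in Z$, let $R_C(z)\subseteq C'$ be the closed rectangle that has the same bottom side as $C'$ and has area $\int_C\psi_z$. Let $D(z)$ be the interior of $K\cup\bigcup_CR_C(z)$. It is obtained by lowering the top of each square, so it is still a simple polygon.

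By construction, $\sum_C\int_{R_C(z)}\tilde F=\int_Q\psi_z\tilde F$. Therefore
$$\Big|\,y+z-\int_{D(z)}F\,\Big|\le\int_K|F|+2\int_Q|F-\tilde F|\le\rho .$$
The continuous map $z\mapsto y+z-\int_{D(z)}F$ thus sends $Z$ into itself. By Brouwer's theorem it has a fixed point $z$, and there $\int_{D(z)}F=y$. ∎

We now show, by induction on $m$, that for any integrable $F$ and any measurable $\psi_1,\dots,\psi_m$ that are bounded away from zero and sum to 1, the polygon $Q$ can be partitioned into polygons with $\int_{D_k}F=\int_Q\psi_kF$ for all $k$. The case $m=1$ is trivial.

For $m\ge2$, put $\psi_k'=\psi_k/(1-\psi_1)$ for $k\ge2$. Apply the claim to $\psi_1$ and the vector function $(F,\psi_2'F,\dots,\psi_m'F)$. We obtain $D_1$ with $\int_{D_1}F=\int_Q\psi_1F$. The remainder $Q'=Q\setminus\overline{D_1}$ is a polygon, and
$$\int_{Q'}\psi_k'F=\int_Q(1-\psi_1)\psi_k'F=\int_Q\psi_kF\qquad(k\ge2).$$
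The functions $\psi_k'$ are bounded away from zero and sum to 1, so the induction hypothesis applies to $Q'$.

The lemma follows by taking $F=(\pi,\pi f_1,\dots,\pi f_n)$, where $\pi$ is the density of $\mu$. ∎
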